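# A short, self-contained proof that Auslander's conditions do not localize

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nasseh, Sather-Wagstaff, Takahashi and VandeBogert constructed a one-dimensional Cohen–Macaulay local ring that satisfies the uniform Auslander condition but has a Gorenstein localization failing Auslander's condition. We prove their theorem, with all its numerical assertions and over every field, from textbook facts alone. We also give an elementary proof of their companion theorem on semidualizing modules.

## 1. Introduction

Rings are commutative and noetherian, and modules are finitely generated. A ring $R$ satisfies **(AC)** if for every module $M$ there is an integer $b$ such that, for every module $N$,

$$\operatorname{Ext}^i_R(M,N)=0\ \text{ for } i\gg0\quad\Longrightarrow\quad \operatorname{Ext}^i_R(M,N)=0\ \text{ for all } i>b.$$

It satisfies **(UAC)** if one $b$ works for all $M$. The *embedding codepth* of a local ring is its embedding dimension minus its depth.

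**Theorem A.** *Let $k$ be any field. There is a complete Cohen–Macaulay local $k$-algebra $R$ of dimension $1$, with decomposable maximal ideal, such that:*

(a) *$R$ has type $2$, multiplicity $13$ and embedding codepth $6$, and satisfies (UAC);*

(b) *$R$ is the completion of a local ring essentially of finite type over $k$;*

(c) *for some prime $\mathfrak p$, the ring $R_{\mathfrak p}$ is Gorenstein of multiplicity $12$ and embedding codepth $5$, and does not satisfy (AC).*

### Previous work

This is [NSTV, Theorem A], where $k$ is assumed not to be algebraic over a finite field. The proof there forms a fiber product and imports its three main ingredients.

1. The failure of (AC) comes from Jorgensen and Şega [JS], who use a ring of Gasharov and Peeva [GP] presented by ten quadrics. They quote its basis and Gorenstein property from [GP]. They prove exactness of the key complex by exhibiting twelve independent vectors in a 24-dimensional space.
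2. Condition (UAC) comes from a structure theorem for syzygies, proved by Nasseh and Takahashi [NT, Theorem 3.6] in five cases. Takahashi [T, §2] later sharpened it using Auslander transposes and an explicit formula for second syzygies.
3. The type and depth come from Lescot's formulas for the Bass series of a fiber product [L].

Recently Lyle and Nasseh [LN] gave a Gorenstein example, over every field, in which (UAC) does not localize. Their ring has type $1$, so it is not a ring as in Theorem A. Their proof also quotes [JS], together with further vanishing theorems.

### What is new

The contribution is the proof. We keep the fiber product strategy, but replace all three imported ingredients by short direct arguments.

* We build the Gasharov–Peeva ring from a bilinear form over a ring with relations $x^2=y^2=0$. Its basis is then given by construction, and its socle is immediate. This description supplies a three-step filtration on whose quotients the Jorgensen–Şega complex has differential $\operatorname{diag}(x,y)$. Exactness therefore needs no rank computation.
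* We obtain (UAC) without determining any syzygy up to isomorphism.
* We obtain the fiber product by adjoining one basis element to a free $k[[t]]$-algebra. Its invariants can be read off without Bass series.

The matrices and test modules in Lemma 3 are those of [JS]. The parameter $1+t$, which removes the restriction on $k$, was used in [LN]. The two splittings in Lemma 1 go back to Dress and Krämer [DK] and to [NT, Lemma 3.2]; compare also [T, Theorem 2.9].

Beyond basic commutative and homological algebra, the proof of Theorem A uses only the following fact [BH, 3.1.14 and 3.1.17].

> **(ID)** For a nonzero module $N$ over a local ring $(R,\mathfrak m,k)$, one has $\operatorname{id}N=\sup\{i:\operatorname{Ext}^i_R(k,N)\neq0\}$. If this number is finite, it equals $\operatorname{depth}R$.

Sections 2–4 are the whole proof. Section 5, which is not needed for Theorem A, proves [NSTV, Theorem B]. The separate classification of finite Cohen–Macaulay type in [NSTV, Theorem C] is not treated here.

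## 2. A decomposable maximal ideal forces (UAC)

**Lemma 1.** *Let $(R,\mathfrak m,k)$ be local, with $\mathfrak m=I\oplus J$ for nonzero ideals $I,J$. If $\operatorname{Ext}_R^i(M,N)=0$ for $i\gg0$, then $\operatorname{pd}M\le1$ or $\operatorname{id}N\le\operatorname{depth}R$. In particular, $R$ satisfies (UAC).*

*Proof.* Call a module $X$ *null* if $\operatorname{Ext}_R^i(X,N)=0$ for $i\gg0$. Syzygies and direct summands of null modules are null. Note that $IJ=0$. We claim:

$$\text{if some nonzero null module $X$ is killed by $I$, then $I$ is null.}\tag{$*$}$$

Indeed, the kernel $Y$ of a minimal free cover $F\to X$ satisfies $IF\subseteq Y\subseteq IF\oplus JF$. Hence $Y=IF\oplus(Y\cap JF)$, and $I$ is a summand of the null module $Y$. The same statement holds for $J$.

Suppose $\operatorname{pd}M\ge2$, and let $d\colon F_1\to F_0$ be a minimal presentation of $M$. Then $Z=\ker d$ is nonzero, null, and contained in $IF_1\oplus JF_1$. Since $d(IF_1)\subseteq IF_0$ and $d(JF_1)\subseteq JF_0$, we have

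$$Z=(Z\cap IF_1)\oplus(Z\cap JF_1).$$

By symmetry, assume the second summand is nonzero. It is killed by $I$, so $I$ is null by $(*)$. In turn $I$ is killed by $J$, so $J$ is null. Thus $\mathfrak m$ is null, and hence so is $k$. Now apply (ID). ∎

## 3. A Gorenstein ring that fails (AC)

Put $D=k[[t]]$, $K=k((t))$ and $\alpha=1+t$. The unit $\alpha$ has infinite order, since $\alpha^n$ is a polynomial of degree $n$ for $n\geq1$.

Let $\Lambda=D[x,y]/(x^2,y^2)$ and form the $\Lambda$-module

$$S=\Lambda\oplus(\Lambda u\oplus\Lambda v)\oplus\Lambda w,$$

where

$$\Lambda u\cong\Lambda/(y+\alpha x),\qquad \Lambda v\cong\Lambda/(y+x),\qquad \Lambda w\cong\Lambda.$$

Make $S$ a commutative $\Lambda$-algebra by setting

$$u^2=(y-\alpha x)w,\qquad v^2=(y-x)w,\qquad uv=uw=vw=w^2=0.$$

The product is well defined because $(y+cx)(y-cx)=0$ for every $c\in D$. It is associative because every product of three factors from $\{u,v,w\}$ is zero in either bracketing.

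By construction, $S$ is $D$-free of rank $4+2+2+4=12$. It is graded with $x,y,u,v,w$ in degree one, and a basis, listed by degree, is

$$1;\qquad x,\ y,\ u,\ v,\ w;\qquad xy,\ xu,\ xv,\ xw,\ yw;\qquad xyw.$$

Thus $\mathfrak n=(x,y,u,v,w)$ is nilpotent, $S=D\oplus\mathfrak n$, and $\mathfrak n/\mathfrak n^2\cong D^5$.

**Lemma 2.** *The rings $S/tS$ and $A=S\otimes_DK$ are Gorenstein local rings of length $12$ and embedding dimension $5$.*

*Proof.* Only the Gorenstein property remains to be shown. In either ring, an element killed by $x$ and $y$ has the form

$$a\,xy+b\,xu+c\,xv+d\,xyw$$

with scalars $a,b,c,d$, as one sees on each of the four summands. Its products with $w,u,v$ are $a\,xyw$, $b\,xyw$, $c\,xyw$. So the socle is spanned by $xyw$. ∎

**Lemma 3.** *The ring $A$ does not satisfy (AC).*

*Proof.* For $i\in\mathbb Z$, let $F_i=A^2$ and

$$d_i=\begin{pmatrix}x&\alpha^iu\\ v&y\end{pmatrix}\colon F_i\longrightarrow F_{i-1}.$$

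This defines a complex $F$, because $x^2=y^2=uv=0$ and $(y+\alpha x)u=(y+x)v=0$.

Consider the filtration

$$A\supset(u,v,w)\supset(w)\supset0.$$

Its quotients are $\Lambda$, $\Lambda u\oplus\Lambda v$ and $\Lambda w$, tensored with $K$. Each quotient $L$ is killed by $u$ and $v$, so every differential of $F\otimes_AL$ is $\operatorname{diag}(x,y)$. Each $L$ is also free over $K[x]/(x^2)$ and over $K[y]/(y^2)$, so $F\otimes_AL$ is exact. Since $F$ is an iterated extension of these three complexes, it is exact. Thus $F_{\ge0}$ is a free resolution of $M=\operatorname{coker}d_1$.

For $q\ge1$, make $N_q=K[\varepsilon]/(\varepsilon^2)$ an $A$-algebra by

$$x,y,v\mapsto\varepsilon,\qquad u\mapsto\alpha^{-q}\varepsilon,\qquad w\mapsto0.$$

This is possible because $x,y,u,v,w$ form a basis of $\mathfrak nA/\mathfrak n^2A$. The map $d_i^*=\operatorname{Hom}_A(d_i,N_q)$ is

$$\varepsilon\begin{pmatrix}1&1\\ \alpha^{i-q}&1\end{pmatrix}\colon N_q^{\oplus2}\longrightarrow N_q^{\oplus2}.$$

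For $i\ne q$ the matrix of scalars is invertible, so the kernel and image of $d_i^*$ both equal the two-dimensional space $\varepsilon N_q^{\oplus2}$. For $i=q$ the image is one-dimensional. Since $\operatorname{Ext}^i_A(M,N_q)=\ker d_{i+1}^*/\operatorname{im}d_i^*$ for $i\geq1$, we get

$$\operatorname{Ext}_A^q(M,N_q)\neq0,\qquad \operatorname{Ext}_A^i(M,N_q)=0\quad\text{for all } i>q.$$

As $q$ is arbitrary, no bound works for $M$. ∎

## 4. Adjoining one element

The next lemma applies to any algebra of the same general shape as $S$.

**Lemma 4.** *Let $S=D\oplus\mathfrak n$ be a $D$-algebra that is free of finite rank $r$, where $\mathfrak n$ is a nonzero nilpotent ideal and $\mathfrak n/\mathfrak n^2\cong D^e$. Let $\tau$ be the type of $S/tS$, and put*

$$R=S[z]/\big(z\mathfrak n,\ z(z-t)\big)=S\oplus Dz.$$

*Then $R$ is a complete Cohen–Macaulay local ring of dimension $1$ with decomposable maximal ideal. It has type $\tau+1$, multiplicity $r+1$ and embedding codepth $e+1$. The ideal $\mathfrak p=\mathfrak n\oplus Dz$ is prime, and $R_{\mathfrak p}\cong S\otimes_DK$.*

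The ring $R$ is the fiber product $S\times_kD$, with $z=(0,t)$, but we do not use this.

*Proof.* The ring $R$ is $D$-free of rank $r+1$, and $\mathfrak m=(t,z,\mathfrak n)$ is a maximal ideal that is nilpotent modulo $t$. So $R$ is complete, local and Cohen–Macaulay of dimension $1$, with $t$ a nonzerodivisor. Its maximal ideal is a direct sum of two nonzero ideals:

$$\mathfrak m=Dz\oplus\big(D(t-z)\oplus\mathfrak n\big).$$

*Type.* In $R/tR=S/tS\oplus kz$, the element $z$ kills the maximal ideal. Since $S/tS$ is not a field, the socle of $R/tR$ is $\operatorname{soc}(S/tS)\oplus kz$. It has dimension $\tau+1$.

*Embedding codepth.* The relations give $\mathfrak m^2=t\mathfrak m+\mathfrak n^2$. Hence $\mathfrak m/\mathfrak m^2\cong kt\oplus kz\oplus k^e$, and the embedding codepth is $e+1$.

*Multiplicity.* By induction, $\mathfrak m^{j+1}=t\mathfrak m^j+\mathfrak n^{j+1}$ for $j\geq1$. So $\mathfrak m^j/\mathfrak m^{j+1}=\mathfrak m^j/t\mathfrak m^j$ for large $j$. This space has dimension $r+1$, because $t^jR\subseteq\mathfrak m^j\subseteq R$ makes $\mathfrak m^j$ a free $D$-module of rank $r+1$.

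*Localization.* We have $R/\mathfrak p=D$, and $z$ is killed by $z-t\notin\mathfrak p$. Therefore $R_{\mathfrak p}=(R/zR)_{\mathfrak p}=S_{\mathfrak n}=S\otimes_DK$. ∎

**Proof of Theorem A.** Apply Lemma 4 to the algebra $S$ of Section 3, for which $(r,e,\tau)=(12,5,1)$. Together with Lemma 1, this gives a ring $R$ of the required kind satisfying (a). Since $R_{\mathfrak p}\cong A$, Lemmas 2 and 3 give (c).

The formulas defining $S$ and $R$ also make sense over $D_0=k[t]_{(t)}$. There they define a local ring $R_0$ that is finite over $D_0$. Its completion is $R_0\otimes_{D_0}D=R$, which proves (b). ∎

**Remark.** Replace $S$ by $S/(w)$. The filtration in Lemma 3 then has two steps, and the socles in Lemma 2 have basis $xy,xu,xv$. So $(r,e,\tau)=(8,4,3)$, and the same proof gives the example of type $4$ and multiplicity $9$ in [NSTV, Theorem 3.3], over every field.

## 5. The companion theorem on semidualizing modules

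An $R$-module $C$ is *semidualizing* if the natural map $R\to\operatorname{End}_R(C)$ is bijective and $\operatorname{Ext}^i_R(C,C)=0$ for $i>0$. A complete Cohen–Macaulay local ring has, up to isomorphism, exactly one semidualizing module of finite injective dimension. This is the canonical module, and it is free exactly when the ring has type $1$ [BH, §3.3].

**Theorem B** ([NSTV, Theorem B]). *For every field $k$ and every $n\ge1$, there is a complete Cohen–Macaulay local $k$-algebra $R$ of dimension $1$, with decomposable maximal ideal, such that:*

(a) *$R$ is the completion of a local ring essentially of finite type over $k$;*

(b) *$R$ has type $2^n+1$, multiplicity $3^n+1$, embedding codepth $2n+1$, and exactly two semidualizing modules up to isomorphism, namely $R$ and its canonical module;*

(c) *some localization $R_{\mathfrak p}$ has type $2^n$, multiplicity $3^n$, embedding codepth $2n$, and exactly $2^n$ semidualizing modules up to isomorphism.*

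In [NSTV], the count in (b) is quoted from [NS]. The count in (c) is quoted from [SW], which uses divisor class groups of determinantal rings. We use Lemma 1 for the first count and the next lemma for the second. Its first step adapts the known idea of grading a rigid module by lifting the Euler derivation; see [KMV].

Below, $\otimes$ means $\otimes_K$. Put $Q=K[x,y]/(x,y)^2$ and $Q^*=\operatorname{Hom}_K(Q,K)$.

**Lemma 5.** *Let $B$ be a finite-dimensional local $K$-algebra with residue field $K$. Every semidualizing module $C$ over $P=B\otimes Q$ is isomorphic to $X\otimes Q$ or $X\otimes Q^*$ for some $B$-module $X$.*

*Proof.* Grade $P$ by $P_0=B$ and $P_1=Bx\oplus By$. Let $\mathfrak m$ be its maximal ideal, and note that $\operatorname{soc}P\subseteq P_1$.

*Step 1: grading $C$.* The projection $\delta\colon P\to P_1$ is a derivation. So the rule $a(c,c')=(ac,\ ac'+\delta(a)c)$ makes $C\oplus C$ an extension of $C$ by $C$. It splits because $\operatorname{Ext}_P^1(C,C)=0$. A splitting $c\mapsto(c,\nabla c)$ gives a $B$-linear map $\nabla\colon C\to C$ such that, as operators on $C$,

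$$\nabla a=a(\nabla+1)\qquad\text{for all } a\in P_1.\tag{1}$$

In particular, $\nabla$ preserves $\mathfrak mC$ and $\operatorname{soc}C$.

Every $K$-linear map $f\colon C/\mathfrak mC\to\operatorname{soc}C$ defines a $P$-endomorphism of $C$ killed by $\mathfrak m$. This endomorphism is multiplication by an element of $\operatorname{soc}P$, so (1) gives

$$f\nabla=(\nabla-1)f.\tag{2}$$

Thus $\nabla$ preserves $\ker f$. It therefore preserves every hyperplane of $C/\mathfrak mC$, and so acts on that space as a scalar. Subtracting this scalar from $\nabla$ preserves (1) and (2), so we may assume $\nabla C\subseteq\mathfrak mC$. Then (2) shows that $\nabla$ is the identity on $\operatorname{soc}C$.

Take the Fitting decomposition $C=C_0\oplus C_1$ into $B$-submodules, with $\nabla$ nilpotent on $C_0$ and bijective on $C_1$. Every subspace that $\nabla$ maps onto itself lies in $C_1$. This applies to $\operatorname{soc}C$, and by (1) to $aC_0$ for each $a\in P_1$. On the other hand, $C_1=\nabla C_1\subseteq\mathfrak mC$, so $C=PC_0$ by Nakayama's lemma. Hence $C_1=P_1C_0$ and $P_1C_1=0$. Thus $C=C_0\oplus C_1$ is a graded module, generated in degree $0$, with socle in degree $1$.

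*Step 2: two alternatives.* There are exact sequences of graded $P$-modules

$$0\to Z\to P\otimes_BC_0\to C\to0,\qquad 0\to C\xrightarrow{\ \iota\ }\operatorname{Hom}_B(P,C_1)\to W\to0,$$

where $\iota(c)(a)$ is the $C_1$-component of $ac$. The map $\iota$ is injective because it is bijective in degree $1$, where the socle lies. The module $Z$ is concentrated in degree $1$ and $W$ in degree $0$. So $\operatorname{Hom}_P(Z,W)$ is concentrated in degree $-1$.

Since $P$ is $B$-free, adjunction gives graded exact sequences

$$\operatorname{Ext}_B^1(C_0,C)\to\operatorname{Ext}_P^1(Z,C)\to\operatorname{Ext}_P^2(C,C)=0,$$

$$\operatorname{Hom}_B(Z,C_1)\to\operatorname{Hom}_P(Z,W)\to\operatorname{Ext}_P^1(Z,C).$$

Both left-hand terms vanish in degree $-1$. Therefore $\operatorname{Hom}_P(Z,W)=0$. Over an artinian local ring this forces $Z=0$ or $W=0$, that is, $C\cong C_0\otimes Q$ or $C\cong C_1\otimes Q^*$. ∎

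**Proof of Theorem B.** Apply Lemma 4 to

$$S=D[x_1,y_1,\dots,x_n,y_n]\Big/\sum_{j=1}^n(x_j,y_j)^2,$$

for which $(r,e,\tau)=(3^n,2n,2^n)$. This gives a ring $R$ with $R_{\mathfrak p}\cong Q^{\otimes n}$, and with all the stated types, multiplicities and embedding codepths. Part (a) follows as in Theorem A.

Let $C$ be a semidualizing $R$-module, and apply Lemma 1 with $M=N=C$. If $\operatorname{id}C<\infty$, then $C$ is the canonical module. Otherwise $\operatorname{pd}C\le1$. If $\operatorname{pd}C=1$, a minimal resolution and Nakayama's lemma give $\operatorname{Ext}_R^1(C,C)\ne0$, a contradiction. So $C$ is free, necessarily of rank one. The two possibilities are distinct because $R$ has type greater than $1$. This proves (b).

For $Y\in\{Q,Q^*\}$, the Künneth formula gives

$$\operatorname{Ext}^i_{B\otimes Q}(X\otimes Y,X\otimes Y)\cong\operatorname{Ext}^i_B(X,X)\otimes Q.$$

So $X\otimes Y$ is semidualizing if and only if $X$ is. By Lemma 5 and induction from $B=K$, the semidualizing $Q^{\otimes n}$-modules are exactly the modules $Y_1\otimes\dots\otimes Y_n$ with $Y_j\in\{Q,Q^*\}$. Such a module is free over the $j$th factor of $Q^{\otimes n}$ exactly when $Y_j=Q$. Hence these $2^n$ modules are pairwise non-isomorphic, which proves (c). ∎
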